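\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\TT}{\mathbb T}
\newcommand{\balls}{\mathfrak B}
\DeclareMathOperator{\Bal}{Bal}
\DeclareMathOperator{\out}{out}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\supp}{supp}

\title{Exotic cyclic structures on little disks operads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the little $3$-disks operad, completed at an odd prime $p$, has uncountably many cyclic structures with no maps between any two of them. They are Segal cyclic operads, and they are parametrized by $p$-adic analogues of lens spaces. The same holds for the little $n$-disks operad whenever $n\equiv 3 \pmod 4$ and $(n+1)/2$ divides $p-1$. Each of these structures breaks the Galois symmetry of the underlying operad: its endomorphisms have degree $\pm1$, whereas automorphisms of the operad can have any $p$-adic unit as their degree.
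\end{abstract}

\maketitle

A configuration of $k$ little disks in the unit disk is also a configuration of $k+1$ balls in a sphere, the extra ball being the outside of the unit disk. From this viewpoint the output looks like one more input. For the \emph{framed} little $n$-disks operad, Budney \cite{Bu} turned this observation into a cyclic structure in the sense of Getzler and Kapranov \cite{GK}. The unframed operad $D_n$ is more delicate. It is not cyclic for even $n\geq 2$, since its homology is not \cite[Proposition 3.18]{GK}. For $n=3$, on the other hand, the group structure on $S^3$ is known to give the configuration space of $k$ points an action of $\Sigma_{k+1}$ \cite{MPY,ER}.

Hackney, Robertson and Yau \cite{HRY} introduced Segal cyclic operads, an up-to-homotopy version of cyclic operads, with profinite completions of little disks operads in mind. Their paper suggests two questions.

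The first is how many cyclic structures an operad can have. They show that the group $\Z/2\times\Z/2$, regarded as an operad, has two inequivalent ones. One might expect more rigidity from an operad of geometric origin.

The second is whether a cyclic structure cuts down the symmetries of a completed operad. The Grothendieck--Teichm\"uller group acts on the completion of $D_2$ \cite{Ho}, on its framed version \cite{BHR}, and on the completions of $D_n$ for $n\ge3$ \cite{BH}. It was proposed in \cite{HRY} that imposing cyclic symmetry on the framed little $2$-disks should leave fewer endomorphisms. In the prounipotent setting this does not happen; see Singh \cite{Si}.

Our main goal is to answer both questions for the $p$-completion of $D_n$, where $n=2m-1$ and $m$ is an even divisor of $p-1$. This includes $D_3$ at every odd prime. For each $u\in\Z_p^\times$ we construct a cyclic structure $X_u$ on this operad. We prove that a map $X_u\to X_{u'}$ exists only if $u'$ agrees with $u$ or $u^{-1}$ up to an $m$-th root of unity, in which case the two are equivalent (Theorem \ref{main}). So there are uncountably many cyclic structures, although they all have the same homology. We also prove that every endomorphism of $X_u$ has degree $\pm1$ (Theorem \ref{degree}). Thus the loss of symmetry anticipated in \cite{HRY} does occur in these dimensions, and it excludes most of the Galois group (Corollary \ref{galois}).

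The construction combines Budney's conformal balls with Sullivan's loop structures on $p$-adic spheres \cite{Su}. The main work lies in telling the resulting structures apart. An operation with $p^e$ legs that is fixed, up to coherent homotopy, by cyclic permutation of the legs behaves like an orbit of a free action of $\Z/p^e$ on $S^n$. We recover the weights of this action from the cyclic operad. That configuration spaces can see more of a lens space than its homotopy type goes back to Longoni and Salvatore \cite{LS}. Our last step resembles the use of Franz's independence lemma in the classification of lens spaces \cite[\S12]{Mi}.

We do not classify all cyclic structures, and we do not produce exotic ones on the uncompleted operad $D_3$. The closest we come is an infinite family after inverting $2$ (Corollary \ref{localized}). The integral statement is left as Conjecture \ref{conj}.

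\subsection*{Overview}
The first section organizes systems of balls in a sphere into a presheaf on unrooted trees. The second turns a sphere bundle with contractible total space into a cyclic structure, and the third constructs a $p$-adic family of such bundles. In the fourth section we compute homotopy fixed points of cyclic permutations, and in the fifth we attach two invariants to them. The main theorems are proved in the last section.

\subsection*{Notational conventions}
We write $\Xi$ for the category of unrooted trees of \cite{HRY}, and $\iota:\Omega\to\Xi$ for the inclusion of rooted trees. The tree with no vertices is $\eta$, and $\star_I$ is the corolla with set of legs $I$. A tree is \emph{linear} if all of its vertices are bivalent.

A \emph{Segal cyclic operad} is a simplicial presheaf $X$ on $\Xi$ such that $X_\eta$ is a point and each map $X_T\to\prod_v X_{\star_v}$ is a weak equivalence. (In \cite{HRY} Reedy fibrancy is also required; it can be arranged by a levelwise equivalence.) We abbreviate $X_{\star_I}$ to $X(I)$. A \emph{map} of Segal cyclic operads is a zigzag whose backward arrows are levelwise equivalences. A \emph{cyclic structure} on a Segal operad $O$ is a Segal cyclic operad $X$ together with an equivalence $\iota^*X\simeq O$. We identify $D_n$ with its dendroidal nerve, and topological spaces with their singular complexes.

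Let $\Lambda$ be $\F_p$ or a subring of $\Q$, and let $L$ be the Bousfield--Kan $\Lambda$-completion, applied levelwise to presheaves. We use the following facts \cite[I.5.5, II.5.1, VII.3.2]{BK}.
\begin{enumerate}[(L1)]
\item $L$ turns $\Lambda$-homology equivalences into weak equivalences.
\item $L$ preserves fiber sequences with connected fiber and simply connected base. Hence it preserves homotopy pullbacks of simply connected spaces along maps with connected fibers.
\item If $Z$ is connected and $H_1(Z;\Lambda)=0$, then $LZ$ is simply connected and complete, and $Z\to LZ$ is a $\Lambda$-homology equivalence.
\end{enumerate}

Throughout, $n\geq3$ and $G=SO(n+1)$. We write $F_I$ for the space of injections $I\to S^n$.

\section{The presheaf of ball systems}

In this section we attach to each tree a space of systems of round balls in $S^n$, following the idea of \cite{Bu}. Each side of an edge will carry its own ball. Morphisms of $\Xi$ do not keep track of sides, so we first check that this causes no trouble for non-linear trees.

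An \emph{arc} of a tree is an edge with a direction, and $\bar a$ is the reverse of the arc $a$. If $v$ is a vertex, then $\out(v)$ is the set of arcs incident to $v$ that point away from it. Similarly, if $H$ is a subgraph containing a vertex, then $\out(H)$ consists of the legs of $H$, directed away from $H$.

Recall that a morphism $\phi:U\to T$ consists of a map $\phi_0$ on edges and a subgraph $\phi_1(v)$ for each vertex $v$. Distinct vertices go to subgraphs with disjoint vertex sets. Call $v$ \emph{collapsed} if $\phi_1(v)$ is a single edge. Only bivalent vertices can be collapsed.

\begin{lemma}\label{arcs}
Let $\phi:U\to T$ be a morphism of $\Xi$ with $U$ non-linear. Then $T$ is non-linear, and $\phi_0$ has a unique lift to arcs that commutes with reversal and satisfies the following.
\begin{enumerate}
\item If $v$ is not collapsed, then $\out(v)$ maps bijectively to $\out(\phi_1(v))$.
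\item If $v$ is collapsed, then the two arcs of $\out(v)$ map to opposite arcs.
\end{enumerate}
These lifts are compatible with composition.
\end{lemma}

\begin{proof}
A vertex of valence $k\neq2$ maps to a subgraph with $k$ legs that contains a vertex, so $T$ is non-linear.

The edges of $U$ with a given image $e$ form a linear subgraph whose vertices are collapsed \cite[\S1]{HRY}. By (2), the lift on one of these edges determines it on the others. Since $U$ is non-linear, at least one end of this subgraph meets a non-collapsed vertex, and there (1) determines the lift. Suppose that both ends meet such vertices. Their images have disjoint vertex sets, so they lie on opposite sides of $e$, and the two prescriptions agree.

A composite of such lifts again satisfies (1) and (2), so the last claim follows from uniqueness.
\end{proof}

Let $\balls\cong S^n\times(0,\pi)$ be the space of closed round balls in $S^n$. For $b\in\balls$, let $b^c$ be the closure of its complement.

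\begin{definition}
A \emph{ball system} on a tree $T$ is a function $b$ from the arcs of $T$ to $\balls$ such that
\begin{itemize}
\item $b(\bar a)=b(a)^c$ for every arc $a$, and
\item for every vertex $v$, the balls $b(a)$ with $a\in\out(v)$ have disjoint interiors.
\end{itemize}
We write $\Bal(T)$ for the $O(n+1)$-space of ball systems on $T$.
\end{definition}

\begin{lemma}\label{bal}
Ball systems have the following properties.
\begin{enumerate}
\item Precomposition with the lifts of Lemma \ref{arcs} makes $\Bal$ a presheaf on the full subcategory of non-linear trees.
\item If $a$ is a leg directed into $T$, then $b\mapsto b(a)$ is a fiber bundle $\Bal(T)\to\balls$ with fiber $\prod_vD_n(|v|-1)$. In particular, $\Bal(T)$ is simply connected.
\item If $T$ is obtained by grafting $T'$ and $T''$ along a leg of each, then $\Bal(T)$ is the homotopy pullback of $\Bal(T')$ and $\Bal(T'')$ over $\balls$.
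\item For $|I|\geq2$, taking centers is an $O(n+1)\times\Sigma_I$-equivariant homotopy equivalence $\Bal(\star_I)\to F_I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $a$ points to a vertex $v$, and that $a'\in\out(v)$ is different from $\bar a$. Then $b(a')\subseteq b(a)$. By induction, the balls on $\out(H)$ have disjoint interiors for every subgraph $H$ containing a vertex. Complementary balls also have disjoint interiors. This proves (1).

For (2), the M\"obius group acts on $\Bal(T)$ and acts transitively on $\balls$. An equivariant map to a homogeneous space of a Lie group is a fiber bundle. Write $S^n=\R^n\cup\{\infty\}$ and take $b(a)$ to be the unit ball. Each vertex then carries a configuration of balls inside a ball of $\R^n$. After a unique translation and dilation, this is a point of $D_n(|v|-1)$. This identifies the fiber, which is simply connected because $n\geq3$.

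The square in (3) is a pullback by definition, and a homotopy pullback by (2).

For (4), the possible radii for given centers form a convex set. There is an equivariant section, which gives each ball one third of the least distance between centers as its radius.
\end{proof}

\section{Cyclic structures from sphere bundles}

By Lemma \ref{bal}(3), ball systems satisfy a Segal condition relative to $\balls\simeq S^n$. To obtain a Segal cyclic operad we must replace $\balls$ by a contractible space. We do so by letting the sphere vary in a family whose total space is contractible.

\begin{definition}
Let $B$ be simply connected and $\Lambda$-complete, and let $V:B\to LBG$ be a map, which we replace by a fibration. For a connected $G$-space $Z$, set
\[
Z_V=B\times_{LBG}L(Z_{hG}).
\]
We call $V$ \emph{transitive} if $\balls_V$ is contractible. In that case we define
\[
X^V_T=\begin{cases}\Bal(T)_V&\text{if $T$ is non-linear,}\\ *&\text{if $T$ is linear.}\end{cases}
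\]
\end{definition}

By (L2) there is a fiber sequence $LZ\to Z_V\to B$. No non-linear tree maps to a linear one, so $X^V$ is a presheaf on all of $\Xi$.

\begin{proposition}\label{construction}
If $V$ is transitive, then $X^V$ is a cyclic structure on $LD_n$.
\end{proposition}

\begin{proof}
By (L2), the functor $(-)_V$ preserves the homotopy pullbacks of Lemma \ref{bal}(3). As $\balls_V$ is contractible, induction on the number of vertices gives
\[
\Bal(T)_V\simeq\prod_v\Bal(\star_v)_V.
\]
If $v$ has valence one or two, then $\Bal(\star_v)_V\simeq\balls_V$ is contractible. Hence $X^V$ satisfies the Segal condition.

It remains to identify $\iota^*X^V$. Let $\balls_0\subset\balls$ be the contractible space of balls contained in $\R^n$. For a non-linear rooted tree $T$, direct the root into $T$, and let $A(T)\subset\Bal(T)$ consist of the systems whose root ball lies in $\balls_0$. The balls on all arcs pointing away from the root then lie in $\balls_0$ as well. Morphisms of $\Omega$ preserve such arcs, so $A$ is a presheaf on non-linear rooted trees.

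Translating and dilating at each vertex defines a natural map
\[
A(T)\to(D_n)_T=\prod_vD_n(|v|-1).
\]
This is a projection with fiber $\balls_0$, so it is a weak equivalence.

A vertex of $B$ over the base point of $LBG$ gives natural maps $LZ\to Z_V$. Both squares of
\[
\begin{array}{ccccc}
LA(T)&\longrightarrow&L\Bal(T)&\longrightarrow&\Bal(T)_V\\
\downarrow&&\downarrow&&\downarrow\\
L\balls_0&\longrightarrow&L\balls&\longrightarrow&\balls_V
\end{array}
\]
are homotopy pullbacks. The two ends of the bottom row are contractible, so the top composite is a weak equivalence.

Write $(-)^\flat$ for the presheaf obtained by keeping the values on non-linear trees and assigning a point to linear trees. Since $D_n(1)$ is contractible, we obtain levelwise equivalences
\[
LD_n\to(LD_n)^\flat\leftarrow(LA)^\flat\to\iota^*X^V.\qedhere
\]
\end{proof}

\begin{example}\label{su2}
The group $SU(2)$ acts freely and transitively on $S^3$, so the map $LBSU(2)\to LBSO(4)$ is transitive for every $\Lambda$, including $\Lambda=\Z$. Here $X^V(I)$ is the completion of $F_I/SU(2)$, with the action of $\Sigma_I$ studied in \cite{MPY,ER}.
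\end{example}

\begin{remark}\label{forget}
Let $J\subset I$ have at least three elements. Let $T$ be obtained from $\star_I$ by capping each leg outside $J$ with a univalent vertex. In the diagram
\[
X^V(I)\leftarrow X^V_T\to X^V(J)
\]
the first map is a weak equivalence. Under Lemma \ref{bal}(4), this zigzag is the map $(F_I)_V\to(F_J)_V$ that forgets points. Therefore any map between two of our cyclic operads is compatible with forgetting points, equivariantly for the permutations of $I$ that preserve $J$.
\end{remark}

\section{A $p$-adic family of transitive bundles}\label{family}

We now construct transitive bundles over the classifying space of a Sullivan sphere. Representations of such $p$-compact groups with roots of unity as weights appear in work of Castellana \cite{Cas}. We use real representations, for which the weights matter only up to sign. This leaves room for two orbits of weights, and their ratio will be our parameter.

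From here on, $\Lambda=\F_p$ unless we say otherwise, and
\[
m=2r\ \text{divides}\ p-1,\qquad n=2m-1.
\]
Let $W=\langle\zeta\rangle\subset\Z_p^\times$ be the group of $m$-th roots of unity, so that $\zeta^r=-1$. It acts on $P=K(\Z_p,2)$. Following Sullivan \cite{Su}, put $B=L(P_{hW})$, and let $j:P\to B$ be the canonical map. By (L3), the space $B$ is simply connected and complete. Since $p\nmid m$, we have
\[
H^*(B;\F_p)=\F_p[x^m]\subset\F_p[x]=H^*(P;\F_p).
\]
In particular $B$ is $n$-connected. For $n=3$ it is $LBSU(2)$.

Identify $\R^{n+1}$ with $\mathbb C^m$, and let $\TT=U(1)^m\subset G$. Define
\[
g(z_1,\dots,z_r;\,z_{r+1},\dots,z_m)=(z_2,\dots,z_r,\bar z_1;\,z_{r+2},\dots,z_m,\bar z_{r+1}).
\]
This has determinant $-1$ on each of the two blocks, so $g\in G$. It has order $m$ and normalizes $\TT$. Sending $\zeta$ to $g$ therefore gives a homomorphism $\TT\rtimes W\to G$.

For $u\in\Z_p^\times$, consider the vector
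\[
w=w(u)=(1,\zeta,\dots,\zeta^{r-1};\,u,u\zeta,\dots,u\zeta^{r-1})\in\Z_p^m=\pi_1(\TT)\otimes\Z_p.
\]
Conjugation by $g$ shifts each block and changes the sign of the entry moved to the end. Hence $g\cdot w=\zeta w$, and $w:\Z_p\to\Z_p^m$ is $W$-equivariant.

\begin{definition}
Let $V_u:B\to LBG$ be obtained by applying $L$ to
\[
P_{hW}\xrightarrow{\ w\ }K(\Z_p^m,2)_{hW}\longleftarrow K(\Z^m,2)_{hW}\simeq B(\TT\rtimes W)\longrightarrow BG.
\]
The backward arrow becomes a weak equivalence by (L1).
\end{definition}

By construction, $V_uj$ is the composite $P\xrightarrow{w}LB\TT\to LBG$.

\begin{lemma}\label{transitive}
The map $V_u$ is transitive.
\end{lemma}

\begin{proof}
The fibration $LS^n\to\balls_{V_u}\to B$ has Euler class $w_1\cdots w_m\,x^m$. The $w_i$ are units, so this class is a polynomial generator of $H^*(B;\F_p)$. By the Gysin sequence, $\balls_{V_u}$ is mod $p$ acyclic. It is also simply connected and $p$-complete, so it is contractible.
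\end{proof}

We write $X_u$ for the cyclic structure $X^{V_u}$ on $LD_n$.

\begin{remark}\label{homology}
Let $|I|\geq3$. Since $B$ is $n$-connected, the $\Sigma_I$-module
\[
\pi(I):=\pi_{n-1}X_u(I)\cong\pi_{n-1}LF_I
\]
does not depend on $u$. The cohomology of $D_n(k)$ is generated in degree $n-1$, so all the $X_u$ have the same mod $p$ homology as cyclic operads.
\end{remark}

If $|J|=3$, then $X_u(J)\simeq LS^{n-1}$ and $\pi(J)\cong\Z_p$.

\begin{definition}
The \emph{degree} of a map $X_u\to X_{u'}$ is the scalar $\lambda\in\Z_p$ by which it acts on $\pi(J)$ for $|J|=3$.
\end{definition}

\begin{lemma}\label{scalar}
A map of degree $\lambda$ acts on every $\pi(I)$ as multiplication by $\lambda$.
\end{lemma}

\begin{proof}
Choose a leg as output. The group $\pi_{n-1}D_n(k)$ is free abelian on the pairs of inputs, and its coordinates are given by the forgetful maps to $D_n(2)$. Thus $\pi(I)$ injects into $\prod_{|J|=3}\pi(J)$. Now apply Remark \ref{forget}.
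\end{proof}

\section{Homotopy fixed points of cyclic permutations}

Let $N>1$ be a power of $p$, and let $C\subset U(1)$ be the group of $N$-th roots of unity. It acts on the set $C$ by translation, and hence on $X_u(C)$. Every nontrivial element moves every leg, so this action is not part of the underlying operad. In this section we compute its homotopy fixed points.

Let $t\in H^2(C;\Z_p)\cong\Z/N$ be the first Chern class of the inclusion $C\subset U(1)$. For $k\in\Z/N$, let $\map(BC,P)_k$ be the component of maps classified by $kt$. Evaluation at the base point identifies this component with $P$.

We rely on two known results. The space $B$ is the classifying space of a connected $p$-compact group with maximal torus $j$ and Weyl group $W$, and $W$ acts freely on the nonzero elements of $\Z/N$. In this situation \cite[Proposition 8.11]{DW1} and \cite[Theorem 7.6]{DW2} give the first result. For $n=3$ it also follows from \cite{DZ}.

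\begin{theorem}[Dwyer--Wilkerson]\label{dw}
Every map $BC\to B$ lifts through $j$ up to homotopy. If $k\neq0$, then $j$ induces a weak equivalence from $\map(BC,P)_k$ to a component of $\map(BC,B)$.
\end{theorem}

The second result is the generalized Sullivan conjecture \cite{Ca,La}.

\begin{theorem}[Carlsson; Lannes]\label{sullivan}
If $Z$ is a finite $C$-CW complex, then $L(Z^C)\to(LZ)^{hC}$ is a weak equivalence.
\end{theorem}

For $k\in\Z/N$, define
\[
\rho_k:C\to\TT,\qquad\rho_k(c)=(c^{kw_1},\dots,c^{kw_m}).
\]
Suppose that $k$ is a unit. Then $\rho_k$ acts freely on $S^n$, and for $n=3$ the quotient is the lens space $L(N;1,u)$. We obtain a $\TT$-equivariant orbit map
\[
\gamma_k:S^n\to F_C,\qquad\gamma_k(z)=(\rho_k(c)z)_{c\in C}.
\]
Let $K$ be the homotopy pullback of $L(S^n_{h\TT})\to LB\TT$ along $w:P\to LB\TT$. The map $\gamma_k$ induces a map $K\to(F_C)_{V_u}\simeq X_u(C)$.

\begin{proposition}\label{fixed}
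For each unit $k$, the map $K\to X_u(C)$ induced by $\gamma_k$ lifts to a weak equivalence from $K$ to a component $K_k$ of $X_u(C)^{hC}$. Every component is of this form.
\end{proposition}

\begin{proof}
Write $F=F_C$. The group $C$ acts on $F_{V_u}$ over $B$, so there is a map
\[
X_u(C)^{hC}\to\map(BC,B).
\]
By Theorem \ref{dw}, every component of the target is reached from some $\map(BC,P)_k$. The corresponding map $BC\to LBG$ is induced by $\rho_k$. The homotopy fiber over this component is therefore $(LF)^{hC}$ for the twisted action
\[
c\cdot(z_d)_{d\in C}=(\rho_k(c)\,z_{c^{-1}d})_{d\in C}.
\]
With this action $F$ is equivariantly equivalent to a finite complex, for instance by its Fulton--MacPherson compactification.

A fixed configuration satisfies $z_d=\rho_k(d)z_1$. If $k$ is not a unit, there is none, and the fiber is empty by Theorem \ref{sullivan}. If $k$ is a unit, the fixed set is $\gamma_k(S^n)$.

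Fix a unit $k$. Let $\TT\times C$ act on $S^n$ through $\TT$, and on $F$ by rotating and relabeling. Then $\gamma_k$ is equivariant with respect to the automorphism $(s,c)\mapsto(s\rho_k(c),c)$ of $\TT\times C$. It thus induces a map $S^n_{h\TT}\times BC\to F_{h(\TT\times C)}$ over $BC$. Taking adjoints and completing gives a square
\[
\begin{array}{ccc}
L(S^n_{h\TT})&\longrightarrow&\bigl(L(F_{h\TT})\bigr)^{hC}_{\rho_k}\\
\downarrow&&\downarrow\\
LB\TT&\longrightarrow&\map(BC,LB\TT)_{\rho_k},
\end{array}
\]
where the upper right entry is the part lying over the indicated component. The bottom map is a weak equivalence. The map on homotopy fibers is $L(F^C)\to(LF)^{hC}$ for the twisted action. By Theorem \ref{sullivan}, the top map is a weak equivalence.

Now pull back along $P\simeq\map(BC,P)_k\to\map(BC,LB\TT)_{\rho_k}$. The source becomes $K$. By the second part of Theorem \ref{dw}, the target becomes the part of $X_u(C)^{hC}$ over the component of $\map(BC,B)$ given by $k$. Since $K$ is connected, this finishes the proof.
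\end{proof}

\section{Two invariants of a fixed point}

We extract two pieces of information from the component $K_k$, using only the cyclic operad. Forgetting all but three legs will recover the weights of $\rho_k$ up to sign. The obstruction to adding one more leg will recover its Euler class. In this section $H^*(-)$ means $\lim_sH^*(-;\Z/p^s)$.

\subsection{Forgetting legs}

Three distinct points $z_1,z_2,z_3\in S^n$ are never collinear. So $z_2-z_1$ and $z_3-z_1$ span an oriented plane in $\R^{n+1}$. The orthogonal complements of these planes form an oriented $G$-equivariant vector bundle of rank $n-1$ over $F_{\{1,2,3\}}$. Its Euler class gives an element
\[
\omega\in H^{n-1}X_u(\{1,2,3\}),
\]
which is independent of $u$ under the identification of Remark \ref{homology}.

For an ordered triple $\tau$ of distinct elements of $C$, let $\omega_\tau\in H^{n-1}X_u(C)$ be the pullback of $\omega$ along the corresponding forgetful map. By Remark \ref{forget}, a map of degree $\lambda$ pulls $\omega_\tau$ back to $\lambda\omega_\tau$.

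For $a\in(\Z/N)^\times$ and $\tau=(c_1,c_2,c_3)$, put $\varepsilon_a(\tau)=1$ if $c_1^a,c_2^a,c_3^a$ occur in counterclockwise order on the circle, and $\varepsilon_a(\tau)=-1$ otherwise. Note that $\varepsilon_{-a}=-\varepsilon_a$. Define a $\Z_p$-valued function on triples by
\[
f_{u,k}=\sum_{i=1}^mw_i^{-1}\,\varepsilon_{kw_i}.
\]

\begin{lemma}\label{restriction}
The module $H^{n-1}(K_k)$ is free over $\Z_p$ on $x^{m-1}$, and $\omega_\tau$ restricts to $w_1\cdots w_m\,f_{u,k}(\tau)\,x^{m-1}$.
\end{lemma}

\begin{proof}
The first claim follows from the Gysin sequence of $K\to P$.

For the second, we compute $\gamma_k^*\omega_\tau$ in
\[
H^*_\TT(S^n;\Z)=\Z[x_1,\dots,x_m]/(x_1\cdots x_m).
\]
It is a polynomial of degree $m-1$. Restriction to the unit circle of the $i$-th coordinate line sets $x_i=0$. Over that circle, the plane determined by the three points is the $i$-th coordinate line, and its orientation is $\varepsilon_{kw_i}(\tau)$ times the complex one. The restriction of $\gamma_k^*\omega_\tau$ is therefore $\varepsilon_{kw_i}(\tau)\prod_{l\neq i}x_l$.

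A polynomial of degree $m-1$ that is divisible by each of $x_1,\dots,x_m$ is zero. Hence
\[
\gamma_k^*\omega_\tau=\sum_{i=1}^m\varepsilon_{kw_i}(\tau)\prod_{l\neq i}x_l.
\]
Pulling back to $K$ substitutes $w_lx$ for $x_l$.
\end{proof}

\begin{lemma}\label{independent}
As $a$ runs through representatives of $(\Z/N)^\times/\{\pm1\}$, the functions $\varepsilon_a$ are linearly independent over any field of characteristic zero.
\end{lemma}

\begin{proof}
The functions take integer values, so we may work over $\mathbb C$. Define the sawtooth function by $s(1)=0$ and $s(e^{2\pi i\theta})=\theta-\frac12$ for $0<\theta<1$. For distinct $c_1,c_2,c_3\in C$ we have
\[
s(c_2/c_1)+s(c_3/c_2)+s(c_1/c_3)=-\tfrac12\,\varepsilon_1(c_1,c_2,c_3).
\]

Suppose that $\sum_ay_a\varepsilon_a=0$, and put $h(c)=\sum_ay_as(c^a)$. Then $h(1)=0$ and $h(c^{-1})=-h(c)$. The displayed formula gives $h(cd)=h(c)+h(d)$ whenever $c$, $d$ and $cd$ are all different from $1$. So $h$ is a homomorphism $C\to\mathbb C$, and thus $h=0$.

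Let $c=e^{2\pi i/N}$, and let $\chi$ be an odd character of $(\Z/N)^\times$. Summing over units $b$, we find
\[
0=\sum_b\chi(b)h(c^b)=\Bigl(\sum_ay_a\chi(a)^{-1}\Bigr)\sum_b\chi(b)s(c^b).
\]
Because $N$ is a prime power, the last sum is the generalized Bernoulli number $B_{1,\chi}$ of the associated primitive character. It is nonzero since $\chi$ is odd \cite[Chapter 4]{Wa}. Hence $\sum_ay_a\chi(a)^{-1}=0$ for all odd $\chi$, and so every $y_a$ is zero.
\end{proof}

For a linear combination $f$ of the $\varepsilon_a$, we can therefore define $\supp f\subset(\Z/N)^\times$ as the set of those $\pm a$ for which $\varepsilon_a$ occurs in $f$.

\begin{corollary}\label{support}
We have $\supp f_{u,k}=kW\cup kuW$ in $(\Z/N)^\times$.
\end{corollary}

\begin{proof}
The elements $\pm kw_i$ make up $kW\cup kuW$, so we need only rule out cancellation. Within either block, the $w_i$ are distinct up to sign modulo $p$. Suppose that $w_l\equiv\pm w_i\pmod N$ with $i$ and $l$ in different blocks. Then the coefficient of $\varepsilon_{kw_i}$ is
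\[
w_i^{-1}\pm w_l^{-1}\equiv2w_i^{-1}\pmod p,
\]
which is nonzero because $p$ is odd.
\end{proof}

\subsection{Adding a leg}

Let $C_+$ be the $C$-set obtained by adding a fixed point to $C$. Consider the $C$-equivariant forgetful map
\[
X_u(C_+)\to X_u(C).
\]
Its base is simply connected, and its homotopy fiber is the completion of $S^n$ with $N$ points removed. The fiber is $(n-2)$-connected, with
\[
M:=\pi_{n-1}=\Z_p[C]\Big/\Bigl(\sum_{c\in C}c\Bigr),
\]
generated by small spheres around the punctures. Nonequivariantly the map is $LD_n(N)\to LD_n(N-1)$, which has a section up to homotopy. So $M$ is the kernel of $\pi(C_+)\to\pi(C)$.

For $y\in X_u(C)^{hC}$, let
\[
o(y)\in H^n(C;M)\cong H^{n+1}(C;\Z_p)=(\Z/N)\,t^m
\]
be the primary obstruction to lifting $y$ to $X_u(C_+)^{hC}$. The isomorphism is the connecting homomorphism of $0\to\Z_p\to\Z_p[C]\to M\to0$. Naturality of obstructions and Lemma \ref{scalar} show that a map $\varphi$ of degree $\lambda$ satisfies
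\begin{equation}\label{naturality}
o(\varphi(y))=\lambda\,o(y).
\end{equation}

\begin{lemma}\label{euler}
If $y\in K_k$, then $o(y)=\pm k^mw_1\cdots w_m\,t^m$.
\end{lemma}

\begin{proof}
We may take $y$ to come from a point $z\in S^n$. Let $E\to BC$ be the sphere bundle of $\rho_k$. The orbit of $z$ defines an $N$-sheeted multisection $\Gamma\subset E$. Lifts of $y$ are sections of the fiberwise completion of $E\setminus\Gamma$.

Choose a section of $E\setminus\Gamma$ over the $(n-1)$-skeleton of $BC$, and extend it to a section of $E$ over the $n$-skeleton. Its intersection numbers with the sheets of $\Gamma$ form an $n$-cochain with values in $\Z[C]$, which lifts the obstruction cocycle.

Over the boundary of an $(n+1)$-cell, the section is a map $S^n\to S^n$. Its intersection number with each sheet is the degree of this map. So the coboundary of our cochain is $\sum_cc$ times the Euler cocycle of $E$. Thus $o(y)$ is, up to sign, the Euler class of $\rho_k$, which is $\prod_i(kw_it)$.
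\end{proof}

\section{Exotic cyclic structures}

We now combine the two invariants to classify the $X_u$ and to bound their endomorphisms. We then draw consequences for the Galois action, for the profinite completion of $D_3$, and for its localization away from $2$.

\begin{lemma}\label{key}
Let $\varphi:X_u\to X_{u'}$ be a map of degree $\lambda$, and write $w'=w(u')$. For each power $N>1$ of $p$ there is a $k\in(\Z/N)^\times$ such that
\begin{enumerate}
\item $\lambda\,w_1\cdots w_m\equiv\pm k^m\,w'_1\cdots w'_m\pmod N$, and
\item $\{1,u\}=\{k,ku'\}$ as subsets of $(\Z/N)^\times/W$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Proposition \ref{fixed}, $\varphi$ sends the component $K_1$ of $X_u(C)^{hC}$ into a component $K'_k$ of $X_{u'}(C)^{hC}$, for some unit $k$. Equation \eqref{naturality} and Lemma \ref{euler} give (1). In particular, $\lambda$ is a unit.

The map $K_1\to K'_k$ pulls $x^{m-1}$ back to $\mu x^{m-1}$ for some $\mu\in\Z_p$. Restrict the equations $\varphi^*\omega_\tau=\lambda\omega_\tau$ to $K_1$. By Lemma \ref{restriction} we obtain
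\[
\mu\,w'_1\cdots w'_m\,f_{u',k}=\lambda\,w_1\cdots w_m\,f_{u,1}.
\]
The right side is nonzero, so $f_{u,1}$ and $f_{u',k}$ have the same support. Corollary \ref{support} now gives (2).
\end{proof}

\begin{theorem}\label{main}
Let $m$ be an even divisor of $p-1$, let $n=2m-1$, and let $W\subset\Z_p^\times$ be the group of $m$-th roots of unity. For the cyclic structures $X_u$ on the $p$-completion of $D_n$, the following are equivalent.
\begin{enumerate}[(i)]
\item There is a map of Segal cyclic operads $X_u\to X_{u'}$.
\item The Segal cyclic operads $X_u$ and $X_{u'}$ are equivalent.
\item $u'\in uW\cup u^{-1}W$.
\end{enumerate}
In particular, there are $2^{\aleph_0}$ cyclic structures on this operad with no maps between any two of them.
\end{theorem}

\begin{proof}
Clearly (ii) implies (i). Assume (i). By Lemma \ref{key}(2), $u'$ is congruent to an element of $uW\cup u^{-1}W$ modulo every power of $p$. This set is finite, so (iii) follows.

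To see that (iii) implies (ii), we describe two changes to $w$ that preserve the equivalence class of the resulting cyclic operad. First, we may multiply $w$ by a unit, since this precomposes $V_u$ with a self-equivalence of $B$. Second, we may apply to $w$ an element of $O(n+1)$ that normalizes $\TT$ and commutes with $g$. Such an element acts on the presheaf $\Bal$ compatibly with its conjugation action on $G$.

The element that is the identity on the first block and agrees with $g$ on the second takes $w(u)$ to $w(\zeta u)$. The element that exchanges the blocks takes $w(u)$ to $u\,w(u^{-1})$. Hence $X_u\simeq X_{\zeta u}$ and $X_u\simeq X_{u^{-1}}$.
\end{proof}

\begin{theorem}\label{degree}
Every endomorphism of $X_u$ has degree $\pm1$.
\end{theorem}

\begin{proof}
Apply Lemma \ref{key} with $u'=u$. Condition (2) says that in $(\Z/N)^\times/W$ either $k=1$, or $k=u$ and $u^2=1$. In both cases $k^2\in W$, so $k^{2m}\equiv1\pmod N$. Condition (1) then gives $\lambda^2\equiv1\pmod N$. This holds for every $N$, so $\lambda^2=1$.
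\end{proof}

Boavida de Brito and Horel \cite{BH} construct an action of the Grothendieck--Teichm\"uller group, and hence of $\operatorname{Gal}(\overline\Q/\Q)$, on the $\infty$-operad $LD_n$. On $\pi_{n-1}$ of the space of binary operations it acts by the cyclotomic character, which surjects onto $\Z_p^\times$. Theorem \ref{degree} therefore has the following consequence.

\begin{corollary}\label{galois}
An element of $\operatorname{Gal}(\overline\Q/\Q)$ whose $p$-adic cyclotomic character is not $\pm1$ acts on $LD_n$ by an automorphism that does not extend to $X_u$. The image of $\pi_0\operatorname{Aut}(X_u)$ in $\pi_0\operatorname{Aut}(LD_n)$ has uncountable index. \qed
\end{corollary}

\begin{corollary}
The profinite completion of $D_3$, regarded as a Segal operad in spaces, has $2^{\aleph_0}$ pairwise inequivalent cyclic structures.
\end{corollary}

\begin{proof}
The spaces of $D_3$ are simply connected and of finite type, so its profinite completion is the product of its $p$-completions. Use Example \ref{su2} at the prime $2$, and any $X_{u_p}$ at each odd prime $p$. Completing the product at $p$ recovers the $p$-th factor, so Theorem \ref{main} applies.
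\end{proof}

\begin{corollary}\label{localized}
The localization of $D_3$ away from $2$ has infinitely many cyclic structures with no maps between any two of them.
\end{corollary}

\begin{proof}
Take $\Lambda=\Z[1/2]$ and $u=2^i$ with $i\geq0$. Let $O(2)$ act on $\mathbb C^2$, with rotations acting by weights $(1,u)$ and a reflection acting by complex conjugation. This gives a map $LBO(2)\to LBSO(4)$.

By (L3), the source is simply connected and complete, with $\Lambda$-cohomology $\Lambda[x^2]$. The Euler class $ux^2$ is a polynomial generator. The proof of Lemma \ref{transitive} shows that the map is transitive, so Proposition \ref{construction} gives a cyclic structure. By (L2), its completion at $3$ is $X_u$. The result follows from Theorem \ref{main}.
\end{proof}

For $u\neq\pm1$, the weights $(1,u)$ do not come from a representation of $SU(2)$, and our construction gives nothing at the prime $2$. One could try instead to glue $X_u$ at a single odd prime to the structure of Example \ref{su2} at all the others. This would require a compatible identification of the two structures over $\Q_p$, which we have not constructed.

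\begin{conjecture}\label{conj}
The uncompleted operad $D_3$ has uncountably many pairwise inequivalent cyclic structures.
\end{conjecture}

\end{document}
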